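\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\fv}{\tilde f}

\title{A short elementary proof of the asymptotic Faudree--Lehel bound for general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{irregularity strength} $s(G)$ of a graph $G$ is the smallest $k$ for which the edges can be weighted from $\{1,\dots,k\}$ so that no two vertices have the same sum of incident weights. Przyby{\l}o and Wei proved that, for each $\epsilon\in(0,1/4)$, graphs with $n$ vertices, minimum degree $\delta\ge1$ and no isolated edge satisfy $s(G)\le \frac n\delta(1+C_1\delta^{-\epsilon})+C_2$. Deng has since obtained the bound $n/\delta+C$ conjectured by Faudree and Lehel. We give a short proof of the Przyby{\l}o--Wei theorem, with $\delta^{-\epsilon}$ improved to $(\ln(2\delta)/\delta)^{1/4}$ and with explicit constants. It consists of two random choices, analysed by Hoeffding's inequality, and two greedy procedures.
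\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph. An edge weighting $f:E\to\mathbb Z$ gives each vertex $v$ the \emph{weight} $\fv(v)=\sum_{e\ni v}f(e)$, and is \emph{irregular} if these numbers are pairwise distinct. The \emph{irregularity strength} $s(G)$, defined by Chartrand et al.~\cite{CJLORS}, is the smallest $k$ for which some $f:E\to\{1,\dots,k\}$ is irregular.

In a $d$-regular graph on $n$ vertices such a weighting places $n$ different integers in $[d,kd]$, so $s(G)\ge(n+d-1)/d$. Faudree and Lehel~\cite{FL} conjectured that this is tight up to an additive constant. The version for arbitrary graphs reads as follows.

\begin{conjecture}[Generalized Faudree--Lehel Conjecture, see \cite{PW}]\label{conj}
For some absolute constant $C$, every graph $G$ with $n$ vertices, minimum degree $\delta\ge1$ and no isolated edge has $s(G)\le n/\delta+C$.
\end{conjecture}

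Frieze, Gould, Karo\'nski and Pfender~\cite{FGKP} obtained bounds of order $n/\delta$ under restrictions on the degrees, and Przyby{\l}o~\cite{Plin} removed the restrictions. Kalkowski, Karo\'nski and Pfender then reduced the constant by a short algorithm.

\begin{theorem}[\cite{KKP}]\label{thm:KKP}
Every graph $G$ with $n$ vertices, minimum degree $\delta\ge1$ and no isolated edge has $s(G)\le6\lceil n/\delta\rceil$.
\end{theorem}

The factor $1+o(1)$ was first reached by Przyby{\l}o~\cite{Pasy}, for regular graphs whose degree is neither very small nor very large. Przyby{\l}o and Wei reached it for general graphs, and deduced the conjecture for dense ones.

\begin{theorem}[\cite{PW}]\label{thm:PW}
For each $\epsilon\in(0,1/4)$ there are $C_1,C_2$ such that every graph $G$ with $n$ vertices, minimum degree $\delta\ge1$ and no isolated edge has
\[
s(G)\le\frac n\delta\Bigl(1+\frac{C_1}{\delta^{\epsilon}}\Bigr)+C_2 .
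\]
\end{theorem}

\begin{theorem}[\cite{PW}]\label{thm:dense}
For each $\epsilon\in(0,1/4)$ there is $C$ such that every graph $G$ with $n$ vertices and minimum degree $\delta\ge n^{1/(1+\epsilon)}$ has $s(G)\le n/\delta+C$.
\end{theorem}

Their proof takes more than thirty journal pages, and their shorter argument in~\cite{PWshort} covers regular graphs only. In a recent preprint, Deng~\cite{Deng} proves Conjecture~\ref{conj} in full. The quickest earlier route to Theorem~\ref{thm:PW} that we know is an intermediate result of that paper, \cite[Lemma~5]{Deng}, which gives $s(G)\le n/\delta+O(1+n/\delta^2)$. It combines a fourth moment estimate with chaining, a rounding lemma for fractional weightings, a quadratic optimization modelled on Bang's lemma, repeated Hall matchings, and the Cauchy--Davenport theorem.

We show that none of these tools is needed for Theorems~\ref{thm:PW} and~\ref{thm:dense}. Both follow from the next statement. It is slightly stronger than Theorem~\ref{thm:PW} and weaker than Deng's bounds; the contribution of this note is its proof.

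\begin{theorem}\label{thm:main}
Every graph $G$ with $n$ vertices, minimum degree $\delta\ge1$ and no isolated edge has
\[
s(G)\le\frac n\delta\Bigl(1+10^6\Bigl(\frac{\ln(2\delta)}{\delta}\Bigr)^{1/4}\Bigr)+10^6 .
\]
\end{theorem}

\section{Tools and Notation}

Besides Markov's inequality we need one probabilistic tool.

\begin{lemma}[Hoeffding's inequality \cite{Hoeffding}]\label{lem:H}
Let $Z$ be a sum of at most $N$ independent random variables with values in $\{0,1\}$, and let $t>0$. Then each of $\Pr(Z\ge\mathbb EZ+t)$ and $\Pr(Z\le\mathbb EZ-t)$ is at most $e^{-2t^2/N}$.
\end{lemma}

We write $\deg(v)$ for the degree of $v$ in $G$, and $\deg_F(v)$ for its degree in a subgraph $F$. An \emph{interval} is a set $I=[a,b]$ with integers $a\le b$, and its length is $|I|=b-a$.

Given integers $L\ge1$ and $q\ge2$, a \emph{slot} is a pair $\{z,z+L\}$ where $z$ is congruent to one of $0,\dots,L-1$ modulo $qL$. Different slots are disjoint. An integer is \emph{reserved} if it lies in a slot, so exactly $2L$ of any $qL$ consecutive integers are reserved.

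\section{General Proof Idea and Links to Earlier Work}

We fix a small set $S$ in which every vertex has many neighbors, and put $B=V\setminus S$. Step~A spreads out the vertex weights by a random weighting. Step~B uses edges between $B$ and $S$ to move the vertices of $B$ to distinct unreserved values. Step~C uses edges inside $S$ to move the vertices of $S$ into distinct slots.

This plan, including the reservation of a sparse set of values for $S$, is that of Przyby{\l}o and Wei~\cite{PW}, who build on~\cite{Pasy}. The random rule in Step~A is from~\cite{FGKP}. Deducing the shifts in Step~B from counts of weights in intervals is done in both~\cite{PW} and~\cite{Deng}. Letting a vertex move between two values is Kalkowski's idea~\cite{Kthesis}, developed in~\cite{KKP}, and choosing the weight of an edge to suit both its ends is how~\cite{PW} treats the last two vertices of a component. Three changes make the proof short.

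First, Steps~B and~C never ask where a particular vertex landed in Step~A. They use only upper bounds on the number of vertices near an interval. Vertices that land far from their expected position add a small term to these bounds and need no other attention. The four families of bad vertices in~\cite{PW}, and the rules for handling them, thus disappear.

Second, each vertex of $S$ gets a \emph{window} that contains all its later weights. A vertex of large degree has a wide window, but its random position is spread over a proportionally longer range. The two effects cancel, so the maximum degree plays no role.

Third, we run the algorithm of~\cite{KKP} edge by edge, and we reserve values in long blocks. It then needs no special ordering of the vertices, no separate case for the last ones, and no preliminary pass to fix residues.

\section{Proof of Main Results}

\subsection{Set-up}

Put
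\[
x=\frac n\delta,\qquad p=\Bigl(\frac{\ln(2\delta)}{\delta}\Bigr)^{1/4}+\frac1x .
\]
Theorem~\ref{thm:main} asserts that $s(G)\le(1+10^6p)x$. If $p>10^{-4}$, this follows from Theorem~\ref{thm:KKP}, as $6\lceil x\rceil\le12x$. So assume $p\le10^{-4}$. Then
\begin{equation}\label{eq:p}
px\ge1,\qquad p^4\delta\ge\ln(2\delta),\qquad p^2\delta\ge10^7,\qquad p^4n\ge3\ln n .
\end{equation}
The third inequality follows from the second. For the last, both $x$ and $\ln(2\delta)$ are at least $6$, so $p^4n\ge x\ln(2\delta)\ge3(x+\ln(2\delta))\ge3\ln n$. Define the integers
\[
r=\lceil p\delta\rceil,\qquad \eta=\lceil6px\rceil,\qquad q=\Bigl\lfloor\frac1{1000p}\Bigr\rfloor,\qquad L=\Bigl\lceil\frac x4+\frac xq\Bigr\rceil,\qquad K=4L .
\]
Since $q\ge10$ and $4/q\le4400p$, we have
\begin{equation}\label{eq:par}
r\le2p\delta,\qquad \eta\le7px,\qquad (1+4/q)x\le K\le(1+5000p)x\le2x .
\end{equation}

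The set $S$ comes from the usual alteration argument for dominating sets, see~\cite{AS}.

\begin{lemma}\label{lem:S}
There is a set $S\subseteq V$ with $|S|\le3pn$ in which every vertex of $G$ has at least $r$ neighbors.
\end{lemma}

\begin{proof}
Select each vertex independently with probability $2p$. By Lemma~\ref{lem:H} and~\eqref{eq:p}, a given vertex has fewer than $p\delta$ selected neighbors with probability at most $e^{-2p^2\delta}\le(2\delta)^{-2}$. For each such vertex, add $r$ of its neighbors to the selection. The resulting set has expected size at most $2pn+rn(2\delta)^{-2}\le3pn$.
\end{proof}

Fix such a set $S$ and let $B=V\setminus S$. Let every vertex choose $r$ edges joining it to vertices of $S$, and call these its \emph{own} edges. Let $F$ be the graph on $S$ formed by the own edges of the vertices of $S$. It has minimum degree at least $r$ and at most $r|S|$ edges. Finally, set
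\[
\rho_v=0\quad(v\in B),\qquad\qquad \rho_v=\eta\deg(v)+K\deg_F(v)\quad(v\in S).
\]

\subsection{Step A}

Given an initial weighting $f_1$, the \emph{window} of $v$ is the interval $W_v=[\fv_1(v)-\rho_v,\ \fv_1(v)+\rho_v]$.

\begin{lemma}\label{lem:A}
There is a weighting $f_1:E\to\{1,K+1\}$ such that, for both $U=B$ and $U=S$ and for every interval $I$,
\[
\bigl|\{v\in U: W_v\cap I\ne\emptyset\}\bigr|\ \le\ \sum_{v\in U}\frac{|I|+2\rho_v}{K\deg(v)}+4p^2n .
\]
\end{lemma}

\begin{proof}
Take independent uniform variables $X_v\in[0,1]$ for $v\in V$. Put $f_1(uv)=K+1$ if $X_u+X_v>1$, and $f_1(uv)=1$ otherwise. Let $Y_v=\deg(v)(1+KX_v)$, and call $v$ \emph{typical} if $|\fv_1(v)-Y_v|\le p^2K\deg(v)$. Given $X_v$, the edges at $v$ get weight $K+1$ independently with probability $X_v$. By Lemma~\ref{lem:H} and~\eqref{eq:p}, $v$ is atypical with probability at most $2e^{-2p^4\delta}\le p^2/2$. By Markov's inequality, with probability at least $1/2$ there are at most $p^2n$ atypical vertices.

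Fix $U$ and $I$. If $v$ is typical and $W_v$ meets $I$, then $Y_v$ is within distance $\rho_v+p^2K\deg(v)$ of $I$. Call this last event $A_v$. Since $Y_v$ is uniform on an interval of length $K\deg(v)$,
\[
\Pr(A_v)\le\frac{|I|+2\rho_v}{K\deg(v)}+2p^2 .
\]
The events $A_v$ are independent. By Lemma~\ref{lem:H}, the number of them that occur for $v\in U$ exceeds its mean by more than $p^2n$ with probability at most $e^{-2p^4n}\le n^{-6}$.

All the numbers $\fv_1(v)$ lie in $[0,n^2]$. Moving each end of $I$ to the nearest point of $[0,n^2]$ increases neither $|I|$ nor the distance from $I$ to any of these numbers. So only intervals $I\subseteq[0,n^2]$ matter, and there are at most $2n^4$ pairs $(U,I)$ to consider. As $2n^{-2}<1/2$, some outcome has at most $p^2n$ atypical vertices and an excess of at most $p^2n$ for every pair. The three error terms add up to at most $4p^2n$.
\end{proof}

Fix this $f_1$. We use only the following two properties of it.

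\begin{corollary}\label{cor:A}
\leavevmode
\begin{enumerate}
\item[(a)] Every interval $I$ contains $\fv_1(v)$ for at most $(1-2/q)|I|+4p^2n$ vertices $v\in B$.
\item[(b)] Every interval of length $4rL$ meets $W_v$ for at most $76p^2n$ vertices $v\in S$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $U=B$, the sum in Lemma~\ref{lem:A} is at most $|I|x/K\le|I|/(1+4/q)\le(1-2/q)|I|$. For $U=S$ and $|I|=4rL=rK$, we use $\sum_{v\in S}\deg_F(v)\le2r|S|$ and~\eqref{eq:par} to bound it by
\[
\sum_{v\in S}\Bigl(\frac r\delta+\frac{2\eta}K+\frac{2\deg_F(v)}\delta\Bigr)
\le|S|\Bigl(\frac{5r}\delta+\frac{2\eta}K\Bigr)\le3pn\,(10p+14p)=72p^2n.\qedhere
\]
\end{proof}

\subsection{Step B}

\begin{lemma}\label{lem:B}
There are pairwise distinct unreserved integers $t_v\in[\fv_1(v),\ \fv_1(v)+r\eta]$, $v\in B$.
\end{lemma}

\begin{proof}
Go through $B$ in nondecreasing order of $\fv_1$, and let $t_v$ be the least unreserved integer that is at least $\fv_1(v)$ and is not yet taken. Suppose that on reaching a vertex $v$, with $b=\fv_1(v)$, we find all unreserved integers in $[b,b+r\eta]$ taken. Let $a\le b$ be the least integer for which all unreserved integers in $[a,b+r\eta]$ are taken. Then $a-1$ is unreserved and not taken, so no vertex $u$ with $\fv_1(u)<a$ has received a value $t_u\ge a$. Hence all these integers went to vertices $u$ with $\fv_1(u)\in[a,b]$.

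An interval of length $\ell$ contains at least $(1-2/q)\ell-2L$ unreserved integers. Corollary~\ref{cor:A}(a) therefore gives
\[
(1-2/q)(b-a+r\eta)-2L\le(1-2/q)(b-a)+4p^2n .
\]
This is impossible, because $(1-2/q)r\eta\ge0.8\cdot6p^2n$ and $2L\le x<0.8p^2n$.
\end{proof}

For each $v\in B$, distribute the amount $t_v-\fv_1(v)$ among its $r$ own edges, adding an integer from $[0,\eta]$ to each. These edges lead to $S$, so no other vertex of $B$ is affected. The resulting weighting $f_2$ satisfies
\begin{equation}\label{eq:f2}
f_1(e)\le f_2(e)\le f_1(e)+\eta\quad(e\in E),\qquad\qquad \fv_2(v)=t_v\quad(v\in B).
\end{equation}

\subsection{Step C}

The next lemma holds for arbitrary values of its parameters.

\begin{lemma}\label{lem:C}
Let $L\ge1$, $q\ge2$ and $r$ be integers, and let $m>0$ satisfy $2m/L+2\le r/q$. Let $F$ be a graph of minimum degree at least $r$, with an integer $c_v$ at each vertex. Suppose that every interval of length $4rL$ meets $J_v=[c_v,\ c_v+4L\deg_F(v)]$ for at most $m$ vertices $v$. Then there is a weighting $g:E(F)\to\{1,\dots,4L\}$ for which the numbers $c_v+\tilde g(v)$ lie in pairwise different slots.
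\end{lemma}

\begin{proof}
Start with $g=L+1$ on every edge, and call the current number $c_v+\tilde g(v)$ the \emph{value} of $v$. Visit the edges one at a time, in any order. On visiting an edge, add to its weight a number from $\{0,\dots,L-1\}$, specified below.

As soon as all edges at a vertex $v$ have been visited, we \emph{settle} $v$: we move its value into an unoccupied slot, which $v$ occupies from then on. If both ends of an edge become due together, we settle one and then the other. To settle $v$, take $r$ edges $vu$ of $F$ and allow one optional change on each. If $u$ is settled and its value is the larger element of its slot, we may subtract $L$ from $g(vu)$. Otherwise we may add $L$. Whatever choices are made, the following hold.
\begin{enumerate}
\item[(i)] A settled vertex stays in its slot. Indeed, both ends of an edge are unsettled when it is visited, and the optional changes at $v$ affect different neighbors, each in a direction that it tolerates.
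\item[(ii)] An edge gains at most $L-1$ when visited, gains $0$ or $L$ when its first end is settled, and changes by at most $L$ when its second end is settled. So its weight stays in $[1,4L]$, and the value of each vertex $v$ stays in $J_v$.
\item[(iii)] The optional changes let $v$ reach $r+1$ consecutive terms of an arithmetic progression with difference $L$, one of which is its current value. Any $q$ consecutive terms include the smaller element of a slot. So $v$ can reach the smaller elements of more than $r/q-1\ge2m/L+1$ slots.
\end{enumerate}

It remains to choose the additions so that one of the slots in (iii) is unoccupied. Consider the moment just before an edge $e$ is visited. For each end $v$ of $e$, let $I_v$ be the interval of length $4rL$ centered at the value of $v$. By (i), (ii) and the hypothesis, $I_v$ contains at most $m$ occupied slots. Call a residue class modulo $L$ \emph{crowded for $v$} if more than $2m/L$ of these slots lie in it. Fewer than $L/2$ classes are crowded for $v$. As the addition to $e$ runs through $0,\dots,L-1$, the value of $v$ runs through all the classes. Hence some addition puts neither end of $e$ in a class crowded for it, and we use that one.

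Suppose an end $v$ of $e$ is now to be settled. Since $I_v$ was defined, the value of $v$ has changed only by the addition, and possibly by $L$ more if the other end was settled first. So the slots in (iii) lie within distance $(r+3)L$ of the center of $I_v$, and hence inside $I_v$, as $r\ge2q\ge4$. Their class was not crowded for $v$, so at most $2m/L+1$ of them are occupied, the extra $1$ allowing for the other end of $e$. By (iii), one is free.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main}, \ref{thm:PW} and \ref{thm:dense}}

For $v\in S$, let $c_v$ be the total $f_2$-weight of the edges at $v$ that are not in $F$. By~\eqref{eq:f2},
\[
\fv_1(v)-(K+1)\deg_F(v)\ \le\ c_v\ \le\ \fv_1(v)+\eta\deg(v).
\]
As $\eta\ge1$, the interval $J_v=[c_v,\ c_v+K\deg_F(v)]$ is contained in $W_v$. By Corollary~\ref{cor:A}(b), every interval of length $4rL$ meets $J_v$ for at most $m=76p^2n$ vertices $v\in S$. Since $L\ge x/4$,
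\[
\frac{2m}L+2\le608p^2\delta+2\le1000p^2\delta\le\frac rq .
\]
So Lemma~\ref{lem:C} supplies a weighting $g$ of $F$. Let $f$ agree with $g$ on $F$ and with $f_2$ elsewhere. The vertices of $B$ keep their distinct unreserved weights $t_v$, and the vertices of $S$ have distinct reserved weights. Thus $f$ is irregular. Its values are positive integers, and by~\eqref{eq:p} and~\eqref{eq:par} they are at most
\[
K+1+\eta\le(1+5008p)x .
\]
This proves Theorem~\ref{thm:main}.

For fixed $\epsilon<1/4$, the ratio of $(\ln(2\delta)/\delta)^{1/4}$ to $\delta^{-\epsilon}$ is bounded over $\delta\ge1$, so Theorem~\ref{thm:PW} follows. Under the hypothesis of Theorem~\ref{thm:dense} we have $\delta\ge2$, so there is no isolated edge, and $n/\delta^{1+\epsilon}\le1$. Theorem~\ref{thm:PW} then gives $s(G)\le n/\delta+C_1+C_2$. \qed

\begin{remark}
Theorem~\ref{thm:KKP} was used only when $p>10^{-4}$. There the weaker bound $s(G)\le36x$ is enough, and it has a quick direct proof. For $\delta\ge8$, apply Lemma~\ref{lem:C} with $F=G$, $c_v=0$, $q=2$, $r=\delta$, $m=n$ and $L=\lceil8x\rceil$. For $\delta\le7$, take a weighting from $\{1,\dots,2n\}$ with the fewest pairs of vertices of equal weight. If there is such a pair, some edge $e$ contains exactly one of its vertices, as $G$ has no isolated vertex or edge. At most $2(n-2)$ weights for $e$ make an end of $e$ agree with a vertex outside $e$, and any other weight reduces the number of pairs. Hence $s(G)\le2n\le14x$.
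\end{remark}

\section{Conclusion}

We have obtained the theorems of Przyby{\l}o and Wei from one counting estimate for intervals and two greedy procedures. The constants were chosen for ease of checking. The exponent $1/4$ reflects a single balance: Step~B changes about $p\delta$ edges at a vertex by about $pn/\delta$ each, and this total of order $p^2n$ must cover the fluctuations of Step~A, which are of order roughly $n/\sqrt\delta$. The argument as it stands therefore does not give Conjecture~\ref{conj} for sparse graphs. It would be interesting to know whether the full conjecture, established in~\cite{Deng}, has a comparably short proof.

\end{document}
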